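\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\TIL}{\mathsf{til}}
\newcommand{\FCOV}{\mathsf{fcov}}
\newcommand{\MISS}{\mathsf{miss}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\chicr}{\chi_{\mathrm{cr}}}

\begin{document}

\title{Koml\'os's tiling theorem via a quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Koml\'os gives the minimum degree that asymptotically forces disjoint copies of a graph $H$ on a prescribed fraction of the vertices. Hladk\'y, Hu and Piguet proved a stability version and a graphon version of it. We give a short, self-contained proof of all three results. It uses no regularity lemma, no linear programming duality and no compactness. Instead, an almost-cover of the copies of $H$ is read off from a collection of blow-ups of $H$ that maximizes a quadratic potential. The stability bound we obtain is linear.
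\end{abstract}

\maketitle

\section{Introduction}

For graphs $H$ and $G$, the \emph{tiling number} $\TIL(H,G)$ counts how many copies of $H$ can be placed in $G$ without sharing a vertex. Two classical results relate it to the minimum degree of $G$. The Erd\H{o}s--Stone Theorem~\cite{ES} tells us when the first copy appears, and the Hajnal--Szemer\'edi Theorem~\cite{HS} tells us when copies of a clique exhaust the vertex set. Koml\'os~\cite{Kom} settled the whole range in between, asymptotically and for every $H$.

Hladk\'y, Hu and Piguet~\cite{HHP} extended Koml\'os's Theorem to graphons and described the nearly extremal graphs. Their proof rests on the theory of tilings in graphons from~\cite{HHP2} and on a delicate analysis of weak* limits. Here we obtain their results by an elementary argument.

\subsection{Koml\'os's Theorem}

Throughout, $H$ is a graph of order $h$ and chromatic number $r\ge2$. We fix a proper $r$-colouring of $H$ with classes of sizes $\ell_1\ge\dots\ge\ell_r$ in which $\ell:=\ell_r$ is as small as possible. The \emph{critical chromatic number} of $H$ is $\chicr=(r-1)h/(h-\ell)$. Given $x\in[0,1]$, put
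\begin{equation}\label{eq:beta}
\beta=\frac{1-x\ell/h}{r-1},\qquad\text{so that}\qquad
1-\beta=x\Bigl(1-\frac1{\chicr}\Bigr)+(1-x)\Bigl(1-\frac1{r-1}\Bigr).
\end{equation}
Since $\ell\le h/r$, we have $\frac1r\le\beta\le\frac1{r-1}$.

\begin{thm}[\cite{Kom}]\label{thm:komlos}
For every $H$, $x\in[0,1]$ and $\epsilon\in(0,1]$, each graph $G$ of sufficiently large order $n$ and of minimum degree at least $(1-\beta)n$ satisfies $\TIL(H,G)\ge(x-\epsilon)n/h$.
\end{thm}

\begin{defn}\label{def:bottle}
An $n$-vertex graph is a \emph{bottleneck graph} with parameters $x$ and $\chicr$ if its vertices split into $r$ classes, any two of them completely joined, such that each of the first $r-1$ classes is an independent set of size $\lfloor\beta n\rfloor$. The graph inside the last class is arbitrary.\footnote{The last class has relative size $x\ell/h=x(\chicr+1-r)/\chicr$, up to rounding. The arXiv version of~\cite{HHP} prints this size with denominator $r$, for graphs as well as for graphons. This is a misprint: whenever the two expressions differ, the printed sizes violate the degree condition.}
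\end{defn}

If the last class is independent as well, then it contains at least $\ell$ vertices of each copy of $H$, and the tiling number is at most $xn/h+O(1)$. So Theorem~\ref{thm:komlos} is asymptotically sharp. The stability theorem says that every nearly extremal graph resembles a bottleneck graph. Two $n$-vertex graphs are \emph{$\epsilon$-close} if adding and deleting at most $\epsilon\binom n2$ edges turns one into a copy of the other.

\begin{thm}[\cite{HHP}]\label{thm:stability}
For every $H$, $x\in[0,1)$ and $\epsilon\in(0,1]$ there is $\delta>0$ with the following property. Each graph $G$ of sufficiently large order $n$ and of minimum degree at least $(1-\beta)n$ satisfies $\TIL(H,G)\ge(x+\delta)n/h$, or is $\epsilon$-close to a bottleneck graph with parameters $x$ and $\chicr$.
\end{thm}

The argument in~\cite{HHP} gives no value of $\delta$. Ours gives
\begin{equation}\label{eq:delta}
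\delta=\frac{(1-x)\,\epsilon}{80\,(2r)^{r+1}}.
\end{equation}

We keep the plan of~\cite{HHP}: a small tiling number yields a small fractional cover, and the degree condition then forces the shape of that cover and of the graph. The main new ingredient is a direct proof of the first step. For the second step, one inequality and one averaging argument suffice. Section~\ref{sec:compare} says which ideas come from earlier work.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes a language common to graphs and graphons. Section~\ref{sec:covers} passes from tilings to covers. In Section~\ref{sec:graphon} we state the graphon theorem of~\cite{HHP} and derive it, together with Theorems~\ref{thm:komlos} and~\ref{thm:stability}, from a single statement about covers. That statement is proved in Section~\ref{sec:proof}. Sections~\ref{sec:compare} and~\ref{sec:further} contain a comparison with other proofs and some remarks.

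\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and graphons}

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $(\Omega,\nu)$ is a probability space. We allow atoms, and regard a finite graph as a $\{0,1\}$-valued graphon on its vertex set with the uniform measure. Points $v,w$ are \emph{adjacent} if $W(v,w)>0$, and $N(v)$ is the set of points adjacent to $v$. A \emph{$j$-clique} is an ordered $j$-tuple of pairwise adjacent points. Sets of tuples are measured by the product measure.

The \emph{degree} of $v$ is $\int_\Omega W(v,\cdot)$, and the \emph{minimum degree} of $W$ is the essential infimum of the degrees. Whenever the minimum degree is at least $1-\beta$, we discard the null set of points of degree below $1-\beta$. Then $\nu(\Omega\setminus N(v))\le\beta$ for every $v$, and so
\begin{equation}\label{eq:common}
\nu\bigl(A\cap N(v_1)\cap\dots\cap N(v_j)\bigr)\ge\nu(A)-j\beta
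\end{equation}
for every measurable set $A$ and all points $v_1,\dots,v_j$.

\subsection{Boxes}

Let $S\subseteq\Omega^k$ be measurable. A \emph{$(t_1,\dots,t_k)$-box in $S$} is an array of points with $k$ rows, the $i$-th of length $t_i$, such that every choice of one entry from each row gives an element of $S$. The next lemma is the standard convexity argument behind Erd\H{o}s's theorem on complete partite hypergraphs~\cite{Erd}.

\begin{lem}\label{lem:box}
The $(t_1,\dots,t_k)$-boxes in $S$ have measure at least $\nu^k(S)^{t_1\cdots t_k}$.
\end{lem}

\begin{proof}
Let $T$ be a measurable subset of a product $\Omega\times Y$ of probability spaces, and let $f(y)=\nu\{v:(v,y)\in T\}$. The tuples $(v_1,\dots,v_t,y)$ with $(v_j,y)\in T$ for all $j$ have measure $\int f^t$. By Jensen's inequality this is at least $(\int f)^t$, the $t$-th power of the measure of $T$. Starting from $S$, apply this to each of the $k$ original coordinates in turn.
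\end{proof}

\section{Tilings and covers}\label{sec:covers}

We take $V(H)=[h]$.

\begin{defn}
Let $W$ be a graphon and let $\cc:\Omega\to[0,1]$ be measurable. A tuple $(v_1,\dots,v_h)\in\Omega^h$ is \emph{missed} by $\cc$ if $v_i$ and $v_j$ are adjacent for all $ij\in E(H)$, and $\sum_i\cc(v_i)<1$. We write $\MISS(\cc)$ for the measure of the set of missed tuples. If $\MISS(\cc)=0$, then $\cc$ is a \emph{fractional $H$-cover}. The infimum of $\int_\Omega\cc$ over all fractional $H$-covers is denoted by $\FCOV(H,W)$.
\end{defn}

The last two notions are those of~\cite{HHP,HHP2}. The following proposition is the only link between tilings and covers that we need.

\begin{prop}\label{prop:dual}
For every $H$ and $\gamma\in(0,1)$, each graph $G$ of sufficiently large order $n$ admits a function $\cc:V(G)\to[0,1]$ with
\[
\sum_{v\in V(G)}\cc(v)\le\TIL(H,G)+\gamma n\qquad\text{and}\qquad\MISS(\cc)<\gamma.
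\]
\end{prop}

We shall pack $G$ with nearly balanced blow-ups of $H$ of bounded size, rewarding size and penalizing imbalance. In an optimal packing, $\cc(v)$ will be proportional to the loss caused by taking $v$ out of its blow-up.

\begin{proof}
Fix an integer $k\ge1+2/\gamma$ and put $t=k^3+1$. A \emph{block} consists of an integer $m\in[t]$ and disjoint, possibly empty, sets $V_1,\dots,V_h\subseteq V(G)$ of size at most $m$, such that $V_i$ is completely joined to $V_j$ for all $ij\in E(H)$. Its \emph{deficits} are the numbers $d_i=m-|V_i|$, and its \emph{score} is
\[
km-\sum_{i=1}^h\binom{d_i+1}{2}-k^3.
\]
Take a finite, possibly empty, collection of vertex-disjoint blocks with the largest total score. It exists, because a block without vertices has score at most $km-m^2/2-k^3<0$. Every block in the collection satisfies
\begin{equation}\label{eq:block}
m\ge k^2\qquad\text{and}\qquad d_1+\dots+d_h\le k.
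\end{equation}
Indeed, a block with $m<k^2$ has negative score and could be dropped. For the second inequality, lower $m$ by one and delete a vertex from each $V_i$ with $d_i=0$. Every positive deficit falls by one and the others stay zero. So the score changes by $\sum_id_i-k$, and this cannot be positive.

Define the \emph{price} of a vertex $v$ by $p(v)=d_i+1$ if $v$ lies in the set $V_i$ of one of our blocks, and by $p(v)=0$ if $v$ lies in no block. Removing $v$ from its block, with $m$ unchanged, lowers the score by exactly $p(v)$. Set $\cc=\min\{1,p/k\}$.

By~\eqref{eq:block}, each block contains at least $m-k\ge m(k-1)/k$ disjoint copies of $H$, while the sum of $\cc$ over it is at most $\sum_im(d_i+1)/k\le m(k+h)/k$. Hence
\[
\sum_v\cc(v)\le\frac{k+h}{k-1}\,\TIL(H,G)\le\TIL(H,G)+\frac{h+1}{k-1}\cdot\frac nh\le\TIL(H,G)+\gamma n.
\]

Suppose that $\MISS(\cc)\ge\gamma$. Fill an $h\times t$ array with independent uniformly random vertices. By Lemma~\ref{lem:box}, it is a box in the set of missed tuples with probability at least $\gamma^{t^h}$. A block has at most $ht$ vertices, so the probability that some two entries coincide or share a block is at most $(ht)^3/n$. For $n>(ht)^3\gamma^{-t^h}$ we therefore find such a box whose entries are distinct, with at most one in each block.

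Remove these entries from their blocks. Each of the $t$ columns is a missed tuple, so its total price is an integer smaller than $k$. The total score therefore drops by at most $t(k-1)$. Now add the rows of the box as a new block with $m=t$ and all deficits zero. Its score is $kt-k^3=t(k-1)+1$, which contradicts maximality.
\end{proof}

\section{Koml\'os's Theorem for graphons}\label{sec:graphon}

\begin{defn}
We call $W$ a \emph{bottleneck graphon} with parameters $x$ and $\chicr$ if there are disjoint sets $\Omega_1,\dots,\Omega_{r-1}$, each of measure $\beta$, such that for each $i$ we have $W=0$ almost everywhere on $\Omega_i^2$ and $W=1$ almost everywhere on $\Omega_i\times(\Omega\setminus\Omega_i)$.
\end{defn}

\begin{thm}[\cite{HHP}]\label{thm:graphon}
Let $x\in[0,1]$. Every graphon $W$ of minimum degree at least $1-\beta$ satisfies $\FCOV(H,W)\ge x/h$. If equality holds and $x<1$, then $W$ is a bottleneck graphon with parameters $x$ and $\chicr$.
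\end{thm}

The classes of the bottleneck will be determined by $r-1$ points. Let $W$ have minimum degree at least $1-\beta$. For $\vv=(v_1,\dots,v_{r-1})\in\Omega^{r-1}$ and $i\in[r-1]$, put
\[
\Omega_i=\Omega_i(\vv)=\bigl\{w\in\Omega:\ w\notin N(v_i),\text{ and }w\in N(v_j)\text{ for all }j\ne i\bigr\}.
\]
These sets are disjoint and have measure at most $\beta$. Define
\[
\Delta_i(\vv)=\beta^2-\int_{\Omega_i^2}(1-W)\qquad\text{and}\qquad\Delta(\vv)=\sum_{i<r}\Delta_i(\vv).
\]
The function $\Delta$ is measurable by Fubini's Theorem. It controls all three ways in which the sets $\Omega_i$ can fail to form a bottleneck.

\begin{lem}\label{lem:defect}
Each of the numbers
\[
\beta\bigl(\beta-\nu(\Omega_i)\bigr),\qquad\int_{\Omega_i^2}W,\qquad\int_{\Omega_i\times(\Omega\setminus\Omega_i)}(1-W)
\]
lies between $0$ and $\Delta_i(\vv)$.
\end{lem}

\begin{proof}
For the first two, write $\Delta_i(\vv)=(\beta+\nu(\Omega_i))(\beta-\nu(\Omega_i))+\int_{\Omega_i^2}W$. For the third, the degree condition gives $\int_{\Omega_i\times\Omega}(1-W)\le\beta\nu(\Omega_i)\le\beta^2$.
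\end{proof}

Put $L=r\ell_1\cdots\ell_r$ and $C=5(2r)^r$. The following statement is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:key}
Let $x\in[0,1]$ and $\eta\in(0,1)$. Let $W$ be a graphon of minimum degree at least $1-\beta$, and let $\cc:\Omega\to[0,1]$ be measurable with $\MISS(\cc)<\eta^L$. Then $\int_\Omega\cc\ge x/h-\eta$.

Furthermore, suppose that $x<1$, that $\int_\Omega\cc\le x/h+\eta$, and that $\theta:=2h\eta/(1-x)$ is at most $1/(2r)$. Then the set $\{\vv\in\Omega^{r-1}:\Delta(\vv)\le C\theta\}$ has measure at least $1/C$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:komlos}]
Put $\eta=\epsilon/(2h)$ and take $\cc$ from Proposition~\ref{prop:dual} with $\gamma=\eta^L$. By Theorem~\ref{thm:key}, we have $\TIL(H,G)/n\ge\int\cc-\eta\ge x/h-2\eta=(x-\epsilon)/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\theta=\epsilon/(8rC)$, $\eta=(1-x)\theta/(2h)$ and $\delta=h\eta/2$, which is the value in~\eqref{eq:delta}. Suppose that $\TIL(H,G)<(x+\delta)n/h$. Proposition~\ref{prop:dual} with $\gamma=\eta^L\le\eta/2$ gives a function $\cc$ with $\MISS(\cc)<\eta^L$ and $\int\cc\le x/h+\eta$. By Theorem~\ref{thm:key}, some $\vv$ has $\Delta:=\Delta(\vv)\le\epsilon/(8r)$.

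For each $i<r$, delete the edges inside $\Omega_i$ and add all absent edges between $\Omega_i$ and its complement. By Lemma~\ref{lem:defect}, this takes at most $2\Delta n^2$ edits in total. Next, enlarge each $\Omega_i$ to size $\lfloor\beta n\rfloor$ using vertices from outside $\Omega_1\cup\dots\cup\Omega_{r-1}$. There are enough of these, as $(r-1)\beta\le1$. By the same lemma we move at most $\Delta n/\beta\le r\Delta n$ vertices, and each needs at most $n$ edits. We reach a bottleneck graph after at most $2r\Delta n^2\le\epsilon n^2/4\le\epsilon\binom n2$ edits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}]
Theorem~\ref{thm:key} applies to every fractional $H$-cover with every $\eta\in(0,1)$, so $\FCOV(H,W)\ge x/h$. Suppose that equality holds and $x<1$. For every $\eta>0$ there is then a fractional $H$-cover with integral at most $x/h+\eta$. So the set $\{\Delta\le C\theta\}$ has measure at least $1/C$ for every small $\theta>0$. The function $\Delta$ does not depend on the cover, so these sets are nested and their intersection has measure at least $1/C$. Thus $\Delta(\vv)=0$ for some $\vv$, and $W$ is a bottleneck graphon by Lemma~\ref{lem:defect}.
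\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

\subsection{Overview}

Sort the points by the value of $\cc$. A point is non-adjacent to at most a $\beta$-fraction of the space, so we can greedily build many $r$-cliques whose $i$-th point comes no later than position $(i-1)\beta+\eta$. One of them must be covered, and this bounds $\int\cc$ from below. If the bound is nearly attained, then $\cc$ is small on a set $Z$ of measure nearly $(r-1)\beta$. Such a set spans few $r$-cliques, and then many $(r-1)$-cliques in it can serve as $\vv$.

\subsection{The lower bound}

Call an $r$-clique $(v_1,\dots,v_r)$ \emph{light} if $\sum_i\ell_i\cc(v_i)<1$.

\begin{claim}\label{cl:light}
The set $S$ of light cliques has measure less than $\eta^r$.
\end{claim}

\begin{proof}
View an $(\ell_1,\dots,\ell_r)$-box in $S$ as an element of $\Omega^h$, with its $i$-th row indexed by the $i$-th colour class of $H$. Entries in different rows are adjacent. Choosing from each row an entry with the largest value of $\cc$ gives a light clique, so the sum of $\cc$ over the box is less than $1$. Hence every such box is missed, and Lemma~\ref{lem:box} gives $\nu^r(S)^{\ell_1\cdots\ell_r}\le\MISS(\cc)<\eta^L$.
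\end{proof}

For $u\in(0,1]$ let $q(u)=\min\{a:\nu\{\cc\le a\}\ge u\}$. This is the non-decreasing rearrangement of $\cc$. It has the same distribution as $\cc$, and in particular $\int_0^1q=\int_\Omega\cc$. Extend it by $q(u)=1$ for $u>1$, and put
\[
\alpha_i=q\bigl((i-1)\beta+\eta\bigr)\quad\text{for }i\in[r],\qquad J=\int_\eta^{(r-1)\beta+\eta}q.
\]

\begin{claim}\label{cl:alpha}
We have $\ell_1\alpha_1+\dots+\ell_r\alpha_r\ge1$.
\end{claim}

\begin{proof}
If $(r-1)\beta+\eta>1$, then $\alpha_r=1$ and we are done. Otherwise each set $\{\cc\le\alpha_i\}$ has measure at least $(i-1)\beta+\eta$. By~\eqref{eq:common}, the common neighbours of any $i-1$ points occupy measure at least $\eta$ in this set. Choosing $v_1,\dots,v_r$ in turn, we see that the $r$-cliques with $\cc(v_i)\le\alpha_i$ for all $i$ have measure at least $\eta^r$. By Claim~\ref{cl:light}, one of them is not light.
\end{proof}

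The numbers $\ell_i$ are non-increasing and the numbers $\alpha_i$ are non-decreasing. Using Chebyshev's sum inequality, then~\eqref{eq:beta}, and then the monotonicity of $q$, we get
\[
\sum_{i<r}\ell_i\alpha_i\le\frac{h-\ell}{r-1}\sum_{i<r}\alpha_i\le h\beta\sum_{i<r}\alpha_i\le hJ.
\]
So Claim~\ref{cl:alpha} gives $\ell\alpha_r\ge1-hJ$. The interval from $(r-1)\beta+\eta$ to $1+\eta$ has length $x\ell/h$, and $q\ge\alpha_r$ on it. Therefore
\begin{equation}\label{eq:main}
\int_\Omega\cc+\eta\ \ge\ \int_\eta^{1+\eta}q\ \ge\ J+\frac{x\ell}{h}\,\alpha_r\ \ge\ \frac xh+(1-x)J.
\end{equation}
As $J\ge0$, the first assertion follows.

\subsection{The furthermore part}\label{sec:furthermore}

Under the additional assumptions, \eqref{eq:main} gives $J\le\theta/h$. Let $Z=\{\cc<1/h\}$. We have $q\ge1/h$ outside a set of length $\nu(Z)$, so $J\ge((r-1)\beta-\nu(Z))/h$. Also, every $r$-clique in $Z$ is light, and $\eta^r\le\theta$. Hence
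\begin{equation}\label{eq:Z}
\nu(Z)\ge(r-1)\beta-\theta,\qquad\text{and the $r$-cliques in $Z$ have measure at most $\theta$.}
\end{equation}
By~\eqref{eq:common}, the common neighbours in $Z$ of any $r-2$ or fewer points have measure at least $\beta-\theta\ge1/(2r)$. In particular, the set $K$ of $(r-1)$-cliques in $Z$ has measure at least $(2r)^{1-r}$.

For $\vv\in K$, let $D=Z\cap N(v_1)\cap\dots\cap N(v_{r-1})$ and $Z_i=Z\cap\Omega_i(\vv)$. The common neighbours in $Z$ of the points $v_j$ with $j\ne i$ form the set $Z_i\cup D$. Thus $\beta-\theta-\nu(D)\le\nu(Z_i)\le\beta\le1$, and so
\[
\Delta_i(\vv)\le\beta^2-\nu(Z_i)^2+\int_{Z_i^2}W\le2\theta+2\nu(D)+\int_{Z_i^2}W.
\]
A point of $D$ extends $\vv$ to an $r$-clique in $Z$. Two adjacent points of $Z_i$ extend $(v_j)_{j\ne i}$ to an $r$-clique in $Z$. By~\eqref{eq:Z} and Fubini's Theorem, each of $\nu(D)$ and $\int_{Z_i^2}W$ therefore has integral at most $\theta$ over $\vv\in K$. Summing over $i$, we get $\int_K\Delta\le5r\theta$.

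By Markov's inequality, the tuples $\vv\in K$ with $\Delta(\vv)>C\theta$ have measure at most $5r/C=\frac12(2r)^{1-r}$. The rest of $K$ has measure at least $\frac12(2r)^{1-r}\ge1/C$. This proves Theorem~\ref{thm:key}.\qed

\section{Comparing the proofs}\label{sec:compare}

Koml\'os~\cite{Kom} enlarges a tiling step by step, regularizing the host graph repeatedly. The proof in~\cite{HHP} instead passes to a limit graphon and applies two theorems of~\cite{HHP2}: the semicontinuity of the tiling number and LP duality for graphons. Piguet and Saumell~\cite{PS} prove a strengthening of Theorem~\ref{thm:komlos} by the finite form of this route, which needs the Regularity Lemma, LP duality in the cluster graph and an embedding lemma. Lang's framework~\cite{Lang} avoids regularity. It starts from fractional tilings of small sampled subgraphs, and covers the host graph by their blow-ups through an iteration over a sequence of scales. Wang and Wei~\cite{WW} use an iteration of this kind to tile with balanced blow-ups of cliques.

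In our proof, Proposition~\ref{prop:dual} does the work of all these tools. Its statement is not new in substance, since it follows from regularity and LP duality. For instance, Cao, Liu and Zhang~\cite{CLZ} obtain a statement of this type for hypergraph matchings in that way. What appears to be new is its proof by a single extremal choice. As in~\cite{Lang}, complete blow-ups stand in for regular tuples, but there is only one scale, and no fractional tiling is ever constructed. The score, a linear reward minus a quadratic penalty, is similar to the potential used for the edge degree constrained subgraphs of Bernstein and Stein~\cite{BS}. Their connection with vertex covers appears in~\cite{ABBMS}.

The lower bound in Theorem~\ref{thm:key} is a streamlined form of known arguments. The greedy clique and the use of the opposite orderings of the $\ell_i$ and the $\alpha_i$ come from~\cite{HHP}. Sorting the vertices by their dual weights and cutting them into intervals is how Martin, Mycroft and Skokan~\cite[Section~2.1]{MMS} find fractional tilings; see also Keevash and Mycroft~\cite{KM}. Shifting the cut points by $\eta$ makes this argument tolerate missed tuples, and removes the need to approximate neighbourhoods in a graphon.

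The other main saving is in the stability part. In~\cite{HHP}, the classes of the bottleneck arise as weak* limits and are identified by a simultaneous induction over six claims. The case $x=0$ is referred to the Erd\H{o}s--Stone--Simonovits Stability Theorem, and a further lemma converts cut-distance into edit distance. Here the term $(1-x)J$ in~\eqref{eq:main} supplies the set $Z$, which approximates the union of the $r-1$ independent classes. We then split it by the neighbourhoods of a typical clique, a familiar device in Tur\'an-type problems. The same lines cover finite graphs, graphons and the case $x=0$.

\section{Further remarks and possible applications}\label{sec:further}

The linear dependence on $\epsilon$ in~\eqref{eq:delta} is best possible. Take $x'\in(x,1)$, let $\beta'$ be the corresponding value in~\eqref{eq:beta}, and let $G$ be the complete $r$-partite bottleneck graph with parameter $x'$. For large $n$ it has minimum degree at least $(1-\beta')n\ge(1-\beta)n$ and tiling number at most $x'n/h+O(1)$. Any $\lfloor\beta n\rfloor$ of its vertices span at least $\frac12\beta(\beta-\beta')n^2-O(n)$ edges. So at least this many edits are needed to reach a bottleneck graph with parameter $x$, and $\beta-\beta'$ is proportional to $x'-x$.

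In the proofs of Theorems~\ref{thm:komlos} and~\ref{thm:stability}, the order of $G$ only has to exceed the bound $(ht)^3\gamma^{-t^h}$ from Proposition~\ref{prop:dual}. For fixed $H$ and $x$, this is exponential in a power of $1/\epsilon$.

Finally, the proof of Proposition~\ref{prop:dual} uses no degree condition. It works equally for matchings in $h$-uniform hypergraphs, with complete $h$-partite subhypergraphs as blocks. It may therefore replace regularity in other dense tiling and matching problems that are solved through fractional covers.

\end{document}
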